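\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\overline{H}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SYT}{SYT}

\title[Parity unimodality without coprimality]{Rational $q$-Catalan polynomials vs.\ knot homology: parity unimodality without coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

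\begin{document}

\begin{abstract}
Let $m,n$ be positive integers with greatest common divisor $d$. Xin and Zhong conjectured that the Gaussian polynomial $\qbin{m+n}{n}$, multiplied by $(1-q^d)/(1-q^{m+n})$, is parity unimodal: its even coefficients form a unimodal sequence, and so do its odd coefficients. For $d=1$ this is a consequence of the representation theory of rational Cherednik algebras. We prove the conjecture for all $m$ and $n$, together with its analogues for rational Kirkman and Schr\"oder polynomials. The polynomials turn out to be the graded dimensions of the direct sum of the Khovanov--Rozansky homologies of $d$ explicit knots, and the result follows from the Hard Lefschetz theorem for these homology groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The use of $\mathfrak{sl}_2$ to prove unimodality goes back to 1878, when Sylvester \cite{Sylvester} showed that the coefficients of a Gaussian polynomial increase up to the middle. Write $[r]=(1-q^r)/(1-q)$ and $[r]!=[1]\cdots[r]$. For positive integers $m,n$ with $d=\gcd(m,n)$, the Gaussian polynomial $\qbin{m+n}{n}$ has the factor $[m+n]/[d]$, and the quotient
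\[ C_{m,n}(q):=\frac{[d]}{[m+n]}\qbin{m+n}{n} \]
still has non-negative coefficients (see \cite{Andrews},\cite{GK}). For $d=1$ it is the rational $q$-Catalan polynomial. Unimodality can get lost in this division, as $C_{3,2}=1+q^2$ shows. Xin and Zhong \cite{XZ} conjectured that $C_{m,n}$ is nevertheless always \emph{parity unimodal}. This means that the coefficients of the even powers of $q$ form a unimodal sequence, and likewise those of the odd powers.\\[1ex]
Three cases have been understood so far. Xin and Zhong treated small values ($m\le 5$) by generating functions. If $n$ divides $m$, then $C_{m,n}$ is itself a Gaussian polynomial. Finally, for $d=1$ it is the character of a representation of $\mathfrak{sl}_2$ inside a finite dimensional module over a rational Cherednik algebra \cite{Haiman},\cite{Gordon},\cite{BEG}. Stucky \cite{Stucky} used this module to handle rational Schr\"oder polynomials, and Galashin and Lam \cite{GL1} gave a geometric proof with a second grading. For $d>1$ the Cherednik algebra has no non-zero finite dimensional module, and the torus action used by Galashin and Lam is no longer free.\\[1ex]
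In this paper we remove the coprimality assumption. We work with the larger family of rational Kirkman polynomials
\[ N_{m,n,k}(q):=\frac{[d]\,[m+n-k-1]!}{[m]\,[n]\,[k]!\,[m-k-1]!\,[n-k-1]!},\qquad 0\le k<\min(m,n), \]
which contains $C_{m,n}=N_{m,n,0}$.

\begin{theorem}\label{main}
For all positive integers $m,n$ and all $0\le k<\min(m,n)$, the function $N_{m,n,k}$ is a palindromic, parity unimodal polynomial with non-negative integer coefficients. In particular, the conjecture of Xin and Zhong holds for every pair $(m,n)$.
\end{theorem}

The difficulty for $d>1$ comes from the $d-1$ lattice points in the interior of the segment from $(0,m)$ to $(n,0)$. A slight rotation of the segment avoids them, and there are $d$ essentially different choices for the center of rotation. Each choice cuts out a partition $\tau^s$, $0\le s<d$, and thereby a knot. Let $S_{\tau}(a,q)$ be the normalized HOMFLY polynomial of the knot attached to a partition $\tau$ (the definitions are in section 2). The sum of these $d$ polynomials is given by a product formula.

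\begin{theorem}\label{sum}
With $\delta=\frac12\big((m-1)(n-1)+d-1\big)$ we have
\[ \sum_{s=0}^{d-1}S_{\tau^s}(a,q)=\sum_{k=0}^{\min(m,n)-1}a^k\,q^{-\delta+k(k+1)/2}\,N_{m,n,k}(q). \]
\end{theorem}

Two deep results apply to each summand on the left. By Gorsky, Hogancamp and Mellit \cite{GHM}, the Khovanov--Rozansky homology of a knot satisfies a Hard Lefschetz theorem. By Caprau, Gonz\'alez, Hogancamp and Mazin \cite{CGHM}, the homology of our knots lives in homological degrees of one parity, so nothing cancels in the Euler characteristic. Theorem \ref{main} follows.\\[1ex]
The sum in Theorem \ref{sum} has well-known relatives. It is the knot theoretic counterpart of Negu\c{t}'s formula \cite{Negut} for the generators of the elliptic Hall algebra, and of Morton's formula \cite{Morton} for power sums in the skein of the annulus. The dictionary between the two settings is developed in \cite{GN},\cite{MS},\cite{GL2}, and the specialization of these generators at $t=1/q$ is computed in \cite{BGLX},\cite{GLWX}. Our contribution is to see that this sum reduces the conjecture to knots, and to give a direct proof of the required identity which uses only characters of Hecke algebras.\\[1ex]
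Here are two consequences. The first one extends Stucky's theorem to all $(m,n)$.

\begin{corollary}[Schr\"oder polynomials]\label{schroeder}
For $0\le k\le\min(m,n)$ the function
\[ \frac{[d]\,[m+n-k-1]!}{[k]!\,[m-k]!\,[n-k]!} \]
is a parity unimodal polynomial with non-negative coefficients.
\end{corollary}

\begin{corollary}[Lefschetz divisibility]\label{divisibility}
The polynomial $(1+q)C_{m,n}(q)$ is unimodal. Equivalently, there is a representation $W$ of $\mathfrak{sl}_2$ such that
\[ H^\ast\big(\Gr(n,m+n)\times\PP^1\times\PP^{d-1},\CC\big)\cong H^\ast(\PP^{m+n-1},\CC)\otimes W \]
with respect to the Lefschetz actions of $\mathfrak{sl}_2$ on cohomology.
\end{corollary}

We proceed in the following order. Section 2 introduces the partitions $\tau^s$ and their knots, and recalls how to compute HOMFLY polynomials from Hecke algebras.\\
\\
Section 3 states the facts about knot homology which we need. In section 4 we deduce Theorem \ref{main} and its corollaries, taking Theorem \ref{sum} for granted.\\
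\\
The last two sections are elementary. In section 5 we attach rational functions to lattice paths along the segment and show that the sum over the $d$ rotations is a logarithmic derivative. As a consequence it vanishes on shuffle products. Section 6 turns this into the vanishing of all Hecke characters except those of hooks, which proves Theorem \ref{sum}.

\section{Triangular partitions and Coxeter knots}

\subsection{Triangular partitions}

We identify a partition $\tau=(\tau_1\ge\tau_2\ge\ldots)$ with the set of lattice points $(i,j)$ satisfying $i\ge1$ and $1\le j\le\tau_i$, and write $|\tau|$ for their number. Following \cite{BM}, we call $\tau$ \emph{triangular} if it consists of all points of $\ZZ_{>0}^2$ lying on or below some line of negative slope.

For the rest of the paper we fix $m=dm_0$ and $n=dn_0$ with $m_0,n_0$ coprime, and we put $p=m/n$.

\begin{definition}\rm
For $0\le s<d$ let $\tau^s$ be given by $\tau^s_i=0$ for $i\ge n$ and, for $1\le i<n$, by
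\[ \tau^s_i=\begin{cases} p(n-i)-1 & \mbox{if } i\in\{n_0,2n_0,\ldots,sn_0\},\\ \lfloor p(n-i)\rfloor & \mbox{otherwise.}\end{cases} \]
\end{definition}

\begin{lemma}\label{triangular}
Each $\tau^s$ is a triangular partition, and $|\tau^s|=\delta-s$.
\end{lemma}
\begin{proof}
Consider the line $y=p(n-x)+\eta\,\big(x-(s+\frac12)n_0\big)$ for small $\eta>0$. A point of $\ZZ_{>0}^2$ which is not on the line $y=p(n-x)$ lies on the same side of both lines. The remaining points have $x=jn_0$ with $1\le j<d$, and they lie below the new line if and only if $j>s$. This proves the first claim. The open rectangle $(0,n)\times(0,m)$ contains $(m-1)(n-1)$ lattice points, of which $d-1$ are on the diagonal. By symmetry $|\tau^0|=\delta$, and the second claim follows.
\end{proof}

\subsection{Coxeter knots}

Let $\sigma_1,\ldots,\sigma_{n-1}$ be the standard generators of the braid group on $n$ strands. The Jucys--Murphy braids $L_1=1$, $L_{i+1}=\sigma_iL_i\sigma_i$ commute with each other. Given a partition $\tau$ with $\tau_n=0$, put
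\[ \beta_\tau:=L^\tau\sigma_1\sigma_2\cdots\sigma_{n-1}\qquad\mbox{with}\qquad L^\tau:=\prod_{i=1}^{n-1}\big(L_{i+1}L_i^{-1}\big)^{\tau_i}=\prod_{i=2}^nL_i^{\tau_{i-1}-\tau_i}. \]
This is a positive braid with $2|\tau|+n-1$ crossings whose permutation is an $n$-cycle. Its closure $K_\tau$ is the \emph{Coxeter knot} of $\tau$ (see \cite{OR},\cite{GL2},\cite{CGHM}). Increasing $n$ amounts to a Markov move and does not change the knot.

\subsection{Hecke algebras}

Let $\mathcal{H}_n$ be the Hecke algebra of the symmetric group over $\QQ(q^{1/2})$, with generators $T_i$ satisfying $(T_i-q)(T_i+1)=0$. Braids are mapped to $\mathcal{H}_n$ by $\sigma_i\mapsto q^{-1/2}T_i$. The irreducible representations $V_\lambda$, with characters $\chi_\lambda$, are indexed by the partitions $\lambda$ of $n$. For these partitions we use matrix coordinates, so that the box in row $i$ and column $j$ has content $j-i$.

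We recall the seminormal form (see \cite{Wenzl},\cite{Ram}). The space $V_\lambda$ has a basis $v_U$ indexed by the set $\SYT(\lambda)$ of standard tableaux. If $c_i(U)$ is the content of the box containing $i$ and $z_i=q^{c_i(U)}$, then
\begin{equation}\label{seminormal}
L_iv_U=z_iv_U,\qquad T_iv_U=\frac{q-1}{1-z_i/z_{i+1}}\,v_U+(\mbox{a multiple of }v_{s_iU}).
\end{equation}
Here $s_i$ exchanges the entries $i$ and $i+1$, and the last term is absent if $s_iU$ is not standard. Note that $c_i(U)\ne c_{i+1}(U)$. For real $q>1$ there is a scalar product on $V_\lambda$ for which all $T_i$ are self-adjoint.

The Ocneanu trace (see \cite{Jones},\cite{Wenzl}) can be written as
\begin{equation}\label{trace}
\Tr=\sum_{|\lambda|=n}w_\lambda\chi_\lambda,\qquad w_\lambda=\prod_{(i,j)\in\lambda}\frac{q^{j-1}+aq^{i-1}}{q^{h(i,j)}-1},
\end{equation}
where $h(i,j)$ is the hook length. In this normalization, adding a strand multiplies the trace by $(1+a)/(q-1)$, while adding a strand and multiplying with the new generator leaves it unchanged. We define
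\begin{equation}\label{defS}
S_\tau(a,q):=\frac{q-1}{1+a}\,\Tr\big(L^\tau T_1\cdots T_{n-1}\big).
\end{equation}
By \cite{Jones}, $(-a)^{|\tau|}S_\tau$ is the HOMFLY polynomial $P$ of $K_\tau$. Our convention is that $P=1$ for the unknot and $v^{-1}P_+-vP_-=(q^{1/2}-q^{-1/2})P_0$ with $v^2=-a$.

\begin{example}\rm\label{trefoil}
The empty partition gives the unknot and $S_\emptyset=1$. For $\tau=(1)$ and $n=2$ we get the trefoil $\beta_\tau=\sigma_1^3$ and
\[ S_{(1)}=\frac{q^2(q+a)-q^{-1}(1+aq)}{q^2-1}=q+q^{-1}+a. \]
\end{example}

\begin{lemma}\label{sign}
We have $S_\tau(0,q)>0$ for large real $q$.
\end{lemma}
\begin{proof}
The element $L^\tau T_1\cdots T_{n-1}$ is $q^{-|\tau|}$ times a product of $2|\tau|+n-1$ generators $T_i$, each of norm at most $q$ on $V_\lambda$. Hence all its characters are $O(q^{|\tau|+n-1})$ as $q\to\infty$, and for $\lambda=(n)$ the character equals $q^{|\tau|+n-1}$. The sum of the hook lengths of $\lambda$ is $n+\sum_{(i,j)\in\lambda}(i+j-2)$. Thus, for $a=0$ we get $w_{(n)}\sim q^{-n}$ and $w_\lambda=O(q^{-n-1})$ for $\lambda\ne(n)$. It follows that $S_\tau(0,q)\sim q^{|\tau|}$.
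\end{proof}

\section{Some background on knot homology}

\subsection{Polynomials of Lefschetz type}

A Laurent polynomial $f=\sum_{j\in\ZZ}f_jq^j$ with integer coefficients will be called of \emph{Lefschetz type} if
\[ f_j=f_{-j}\quad\mbox{and}\quad f_j\ge f_{j+2}\qquad\mbox{for all }j\ge0. \]
Such an $f$ is palindromic and parity unimodal, and its coefficients are non-negative. Sums of polynomials of Lefschetz type are again of Lefschetz type, since all of them are centered at $q^0$.

\subsection{Khovanov--Rozansky homology}

Khovanov and Rozansky \cite{KR},\cite{Khovanov} associate to a knot $K$ its reduced triply graded homology, a finite dimensional complex vector space
\[ \HH(K)=\bigoplus_{k,j,h\in\ZZ}\HH^{k,j,h}(K). \]
Here $h$ is the homological degree of the complex of Soergel bimodules. The other two gradings can be normalized so that
\begin{equation}\label{euler}
\sum_{k,j,h}(-1)^h a^kq^j\dim\HH^{k,j,h}(K)=\pm P_K(a,q).
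\end{equation}
The unreduced homology is the tensor product of $\HH(K)$ with the homology of the unknot, which sits in a single homological degree (see \cite{Rasmussen}). We will use the following two theorems.

\begin{theorem}[Hard Lefschetz, \cite{GHM}, see also \cite{CG}]\label{lefschetz}
For every knot $K$ there is an endomorphism $F$ of $\HH(K)$ which preserves $k$ and raises $j$ by $2$, such that
\[ F^j:\bigoplus_h\HH^{k,-j,h}(K)\longrightarrow\bigoplus_h\HH^{k,j,h}(K) \]
is an isomorphism for all $k$ and all $j\ge0$.
\end{theorem}

\begin{theorem}[Parity, \cite{CGHM}]\label{parity}
If $\tau$ is a triangular partition, the homological degrees occurring in the triply graded homology of $K_\tau$ all have the same parity.
\end{theorem}

In fact, \cite{CGHM} determines the entire Poincar\'e series of this homology, but we only need the statement above.

\begin{proposition}\label{single}
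If $\tau$ is triangular, the coefficient of every power of $a$ in $S_\tau(a,q)$ is of Lefschetz type.
\end{proposition}
\begin{proof}
Put $H^{k,j}=\bigoplus_h\HH^{k,j,h}(K_\tau)$. By Theorem \ref{parity} and equation (\ref{euler}),
\[ a^{|\tau|}S_\tau(a,q)=\pm\sum_{k,j}a^kq^j\dim H^{k,j}, \]
and the sign is $+$ by Lemma \ref{sign}. Theorem \ref{lefschetz} gives $\dim H^{k,j}=\dim H^{k,-j}$. For $j\ge0$ the isomorphism $F^{j+2}:H^{k,-j-2}\to H^{k,j+2}$ factors through $H^{k,j}$. Hence $\dim H^{k,j}\ge\dim H^{k,j+2}$.
\end{proof}

\section{The main result}

In this section we assume Theorem \ref{sum}, whose proof occupies sections 5 and 6.

\begin{proof}[Proof of Theorem \ref{main}]
The partitions $\tau^s$ are triangular by Lemma \ref{triangular}. Comparing the coefficients of $a^k$ in Theorem \ref{sum} and applying Proposition \ref{single}, we find that
\[ \widetilde N_k:=q^{-\delta+k(k+1)/2}N_{m,n,k} \]
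is a sum of $d$ Laurent polynomials of Lefschetz type. Therefore it is of Lefschetz type. Since $N_{m,n,k}$ is regular at $q=0$, it is a polynomial with the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schroeder}]
Let $R_k$ be the function in question, and put $\widetilde N_{-1}=\widetilde N_{\min(m,n)}=0$. With the corresponding $N_{m,n,k}$ understood to be zero, the definitions give
\[ N_{m,n,k-1}=\frac{[k][m+n-k]}{[m][n]}R_k,\qquad N_{m,n,k}=\frac{[m-k][n-k]}{[m][n]}R_k. \]
As $[k][m+n-k]+q^k[m-k][n-k]=[m][n]$, we obtain
\[ q^{-\delta+k(k-1)/2}R_k=\widetilde N_{k-1}+\widetilde N_k, \]
which is of Lefschetz type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{divisibility}]
Write $\widetilde N_0=\sum f_jq^j$. The coefficients of the palindromic polynomial $(1+q)C_{m,n}$, read from the middle outwards, are $f_j+f_{j+1}$ for $j\ge0$. They decrease weakly because $f_j\ge f_{j+2}$. Hence there is a representation $W$ of $\mathfrak{sl}_2$ in which the weights $\pm(2j+1)$ have multiplicity $f_j+f_{j+1}$ and no other weights occur. The identity
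\[ \qbin{m+n}{n}[2][d]=[m+n]\,(1+q)C_{m,n} \]
says that both sides of the asserted isomorphism have the same character. Conversely, such an isomorphism determines the character of $W$ and thus forces unimodality.
\end{proof}

\begin{example}\rm
For $m=n=2$ the two partitions are $(1)$ and $\emptyset$, and Example \ref{trefoil} gives $(q+q^{-1})+1=q^{-1}C_{2,2}$. For $m=n=3$ they are $(2,1)$, $(1,1)$ and $(1)$, corresponding to the torus knots $T(3,4)$, $T(2,5)$ and $T(2,3)$. At $a=0$ Theorem \ref{sum} reads
\[ (q^3+q+1+q^{-1}+q^{-3})+(q^2+1+q^{-2})+(q+q^{-1})=q^{-3}\qbin{5}{2}. \]
The smallest pair which is not coprime and does not give a Gaussian polynomial is $(m,n)=(6,4)$. Here $\tau^0=(4,3,1)$ and $\tau^1=(4,2,1)$, and the coefficients of $C_{6,4}$ are
\[ 1,1,1,2,3,3,4,4,4,4,4,3,3,2,1,1,1. \]
\end{example}

\begin{remark}\rm
Up to a power of $q$, the polynomial $N_{m,n,k}$ equals $\frac{[d]}{[n]}s_\lambda(1,q,\ldots,q^{n-1})$ for the hook $\lambda=(m-k,1^k)$. One may ask whether this expression is parity unimodal for every partition $\lambda$ of $m$. Knot homology only sees hooks, and we do not prove this more general statement.
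\end{remark}

\section{Lattice paths and shuffle products}

\subsection{Moulds}

We borrow some elementary notions from \'Ecalle's mould calculus. A \emph{mould} is a sequence $A=(A_N)_{N\ge0}$ with $A_N\in\QQ(z_1,\ldots,z_N)$. For a list $u=(u_1,\ldots,u_N)$ of distinct variables we abbreviate $A(u)=A_N(u_1,\ldots,u_N)$. Moulds form an associative algebra with unit under the product
\[ (AB)(u)=\sum_{u=u'u''}A(u')B(u''), \]
where the sum runs over all ways to cut $u$ into two possibly empty pieces. The operator $Y$ multiplying $A_N$ by $N/n_0$ is a derivation of this algebra.

For disjoint lists $u,v$ we write $A(u\sh v)$ for the sum of $A(w)$ over all shuffles $w$ of $u$ and $v$. Cutting a shuffle into two pieces gives
\begin{equation}\label{cut}
(AB)(u\sh v)=\sum_{u=u'u'',\ v=v'v''}A(u'\sh v')\,B(u''\sh v'').
\end{equation}

\subsection{The moulds of slope $p$}

Let $r\ge1$, $N=rn_0$ and $\epsilon\in\{0,1\}^{r-1}$. For $1\le i<N$ put $h_i=p(N-i)-\epsilon_{i/n_0}$ if $n_0$ divides $i$, and $h_i=\lfloor p(N-i)\rfloor$ otherwise. We define
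\[ F_\epsilon(z_1,\ldots,z_N):=z_1^{pN}\prod_{i=1}^{N-1}\frac{(z_{i+1}/z_i)^{h_i}}{1-z_i/z_{i+1}} \]
and regard it as a mould concentrated in length $N$. It is homogeneous of degree $pN$. In terms of $x_i=z_i/z_{i+1}$ and $\alpha_i=p(N-i)-h_i$ we have
\begin{equation}\label{size}
|F_\epsilon(z)|=|z_1\cdots z_N|^p\prod_{i=1}^{N-1}\frac{|x_i|^{\alpha_i}}{|1-x_i|}
\end{equation}
for complex $z_i$. If $\epsilon=(\epsilon',e,\epsilon'')$ with the entry $e$ in position $j$, and $M=jn_0$, the definition shows
\begin{equation}\label{factor}
F_\epsilon(z)=\frac{x_M^{\,e}}{1-x_M}\,F_{\epsilon'}(z_1,\ldots,z_M)\,F_{\epsilon''}(z_{M+1},\ldots,z_N).
\end{equation}
Hence the skein relation
\begin{equation}\label{skein}
F_{(\epsilon',0,\epsilon'')}=F_{(\epsilon',1,\epsilon'')}+F_{\epsilon'}F_{\epsilon''}
\end{equation}
holds in the algebra of moulds. Put $D^{(0)}=1$, $D^{(r)}=F_{(0^{r-1})}$ and $I^{(r)}=F_{(1^{r-1})}$, and consider
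\[ D:=\sum_{r\ge0}D^{(r)},\qquad I:=\sum_{r\ge1}I^{(r)},\qquad E:=\sum_{r\ge1}\ \sum_{s=0}^{r-1}F_{(1^s,0^{r-1-s})}. \]
The mould of interest is $E$, because its component of length $n$ is
\begin{equation}\label{En}
E_n(z_1,\ldots,z_n)=z_1^m\sum_{s=0}^{d-1}\ \prod_{i=1}^{n-1}\frac{(z_{i+1}/z_i)^{\tau^s_i}}{1-z_i/z_{i+1}}.
\end{equation}

\begin{lemma}\label{logder}
The mould $E$ is the logarithmic derivative of $D$, that is, $YD=DE$.
\end{lemma}
\begin{proof}
Applying (\ref{skein}) repeatedly to the leftmost zero gives
\[ F_{(1^s,0^{r-1-s})}=\sum_{l=s+1}^rI^{(l)}D^{(r-l)}. \]
The case $s=0$ says $D=1+ID$, so $D=(1-I)^{-1}$ and $YD=D\,(YI)\,D$. Summing over all $s$ and $r$ gives $E=(YI)D$.
\end{proof}

\subsection{Shuffle relations}

The next lemma is proved by the kind of degree estimate which is customary for shuffle algebras (cf.\ \cite{Negut}).

\begin{lemma}\label{grouplike}
We have $D(u\sh v)=D(u)D(v)$ for all disjoint lists $u,v$.
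\end{lemma}
\begin{proof}
Let $k$ and $l$ be the lengths of $u$ and $v$. We may assume that both are positive. We may also assume that $n_0$ divides $k+l$, as otherwise both sides vanish. Give the variables general complex values and consider the rational function $f(t)=D(u\sh tv)$ of one variable $t$.

Apart from $0$ and $\infty$, a summand of $f$ can only have a pole where $tv_j=u_i$ for some $i,j$, and only if $u_i$ and $tv_j$ are adjacent in the shuffle. Such shuffles come in pairs which differ by exchanging these two neighbours. Writing $\xi=u_i$ and $\eta=tv_j$, a pair contributes
\[ \frac{g(\xi,\eta)}{1-\xi/\eta}+\frac{g(\eta,\xi)}{1-\eta/\xi}=\frac{\eta\,g(\xi,\eta)-\xi\,g(\eta,\xi)}{\eta-\xi}, \]
where $g$, which also depends on the other variables, is regular at the point in question. This expression has no pole along $\xi=\eta$. Thus $f$ is a Laurent polynomial.

For $D$ all exponents $\alpha_i$ lie in $[0,1)$. The factor $|x|^{\alpha_i}/|1-x|$ is therefore bounded for $x\to0$ and tends to zero for $x\to\infty$. By (\ref{size}), the function $|t|^{-pl}|f(t)|$ is bounded near $t=0$ and near $t=\infty$. If $n_0$ does not divide $l$, then $pl\notin\ZZ$, and we get $f=0=D(u)D(v)$. Otherwise $f(t)=c\,t^{pl}$ for a constant $c$, which we compute by letting $t\to\infty$. A shuffle in which an entry of $tv$ is immediately followed by an entry of $u$ has some $x_i\to\infty$ and contributes nothing to the limit. The only other shuffle is the concatenation of $u$ and $tv$. By (\ref{factor}) it contributes
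\[ c=\lim_{t\to\infty}\frac{t^{-pl}D(u)D(tv)}{1-u_k/(tv_1)}=D(u)D(v). \qedhere \]
\end{proof}

\begin{proposition}\label{primitive}
We have $E(u\sh v)=0$ for all disjoint non-empty lists $u,v$.
\end{proposition}
\begin{proof}
By Lemma \ref{grouplike},
\[ (YD)(u\sh v)=(YD)(u)\,D(v)+D(u)\,(YD)(v). \]
By Lemma \ref{logder}, equation (\ref{cut}) and Lemma \ref{grouplike} again, the left hand side also equals
\[ \sum_{u=u'u'',\ v=v'v''}D(u')D(v')\,E(u''\sh v''). \]
Since $E_0=0$, the terms with empty $v''$ add up to $(DE)(u)D(v)$, and those with empty $u''$ add up to $D(u)(DE)(v)$. As $DE=YD$, the terms in which both $u''$ and $v''$ are non-empty add up to zero. By induction on the total length, all of them vanish except possibly $E(u\sh v)$, which must then vanish as well.
\end{proof}

\section{Proof of Theorem \ref{sum}}

\subsection{A functional on words}

We would like to evaluate $E_n$ at the point $q^c=(q^{c_1},\ldots,q^{c_n})$ for an arbitrary word $c\in\ZZ^n$. If two adjacent letters of $c$ are equal, this point may be a pole. We get around this by averaging.

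Let $\Gamma_c$ be the stabilizer of $c$ in the symmetric group and put
\[ E^c(z):=\frac1{|\Gamma_c|}\sum_{\gamma\in\Gamma_c}E_n(z_{\gamma(1)},\ldots,z_{\gamma(n)}). \]
On $(\CC^\ast)^n$ this function has at most simple poles, located along the divisors $z_i=z_j$. If $c_i=c_j$, it is symmetric in $z_i$ and $z_j$, and so it cannot have a simple pole along $z_i=z_j$. Hence
\[ \kappa(c):=E^c(q^c)\in\QQ(q) \]
is well-defined. If adjacent letters of $c$ are distinct, then $\kappa(c)=E_n(q^c)$. We extend $\kappa$ linearly to formal sums of words of length $n$.

\begin{lemma}\label{words}
If $c'$ and $c''$ are non-empty words of total length $n$, then $\kappa$ vanishes on their shuffle product.
\end{lemma}
\begin{proof}
Attach distinct variables to the letters of $c'$ and $c''$, forming lists $u$ and $v$. Let $\Gamma$ be the group of all permutations of these $n$ variables which preserve the attached letters. For a shuffle $w$ of $u$ and $v$, the value of $\kappa$ on the corresponding word is obtained by averaging $E(w)$ over $\Gamma$ and then substituting $q^b$ for every variable with letter $b$. Neither the group nor the substitution depends on $w$. The sum over all $w$ is therefore a value of the average of $E(u\sh v)$, which is zero by Proposition \ref{primitive}.
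\end{proof}

\subsection{Characters}

Consider the element
\[ \Theta:=\sum_{s=0}^{d-1}L^{\tau^s}T_1\cdots T_{n-1}\in\mathcal{H}_n. \]

\begin{proposition}\label{characters}
If $\lambda$ is not a hook, then $\chi_\lambda(\Theta)=0$. For $\lambda=(n-k,1^k)$ we have
\[ \chi_\lambda(\Theta)=(-1)^k\,q^{\,n+\delta-d-km}\,[d]. \]
\end{proposition}
\begin{proof}
Expand $T_1\cdots T_{n-1}v_U$ by means of (\ref{seminormal}). Every term is a multiple of some $v_{wU}$, where $w$ is a product of distinct simple reflections. Such a product is trivial only if it is empty. So the diagonal matrix coefficient of $T_1\cdots T_{n-1}$ at $v_U$ is the product of the diagonal coefficients of the $T_i$. Using (\ref{En}) and $c_1(U)=0$, we obtain
\begin{equation}\label{chi}
\chi_\lambda(\Theta)=(q-1)^{n-1}\sum_{U\in\SYT(\lambda)}\kappa\big(c_1(U),\ldots,c_n(U)\big).
\end{equation}

We rewrite the sum of these words with the reflection argument of Karlin and McGregor \cite{KM}. Place $n$ particles on $\ZZ$, the $i$-th one at $-i$. A \emph{history} is a sequence of $n$ moves, each of which advances one particle by one step, such that in the end the $i$-th particle is at $\lambda_{\pi(i)}-\pi(i)$ for some permutation $\pi$. Its sign is the sign of $\pi$, and its word lists the positions reached by the successive moves. Histories in which two particles never share a position correspond to standard tableaux $U$ of shape $\lambda$, where moving the $i$-th particle means adding a box to row $i$. They have $\pi=1$ and word $(c_1(U),\ldots,c_n(U))$. In any other history, consider the first moment at which two particles meet, and exchange their later moves. This is an involution which preserves the word and reverses the sign. Hence the sum in (\ref{chi}) equals the signed sum of $\kappa$ over all histories.

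For fixed $\pi$, the sum of the words of all histories is the shuffle product of the $n$ words traced out by the individual particles. By Lemma \ref{words}, it is killed by $\kappa$ unless a single particle makes all the moves. If this is the $(k+1)$-st particle, it travels from $-k-1$ to $n-k-1$. This forces $\lambda=(n-k,1^k)$, and $\pi$ is a cycle of length $k+1$. Consequently $\chi_\lambda(\Theta)=0$ if $\lambda$ is not a hook. For $\lambda=(n-k,1^k)$ we get from (\ref{En})
\begin{align*}
\chi_\lambda(\Theta)&=(-1)^k(q-1)^{n-1}E_n(q^{-k},q^{1-k},\ldots,q^{n-1-k})\\
&=(-1)^k\,q^{\,n-1-km}\sum_{s=0}^{d-1}q^{|\tau^s|}.
\end{align*}
By Lemma \ref{triangular} the last sum is $q^{\delta-d+1}[d]$.
\end{proof}

\subsection{Summation over hooks}

It remains to insert Proposition \ref{characters} into (\ref{trace}). The computation is parallel to the one carried out by Jones \cite{Jones} for torus knots. The weight of a hook is
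\[ w_{(n-k,1^k)}=\frac{1+a}{q^n-1}\ \prod_{j=1}^{n-1-k}\frac{q^j+a}{q^j-1}\ \prod_{i=1}^k\frac{1+aq^i}{q^i-1}. \]
On the other hand, consider the partial fraction expansion
\[ G(x):=\prod_{i=0}^{n-1}\frac{1+axq^{-i}}{1-xq^{-i}}=(-a)^n+\sum_{k=0}^{n-1}\frac{\rho_k}{1-xq^{-k}}. \]
Its coefficients are
\[ \rho_k=(1+a)\prod_{i\ne k}\frac{1+aq^{k-i}}{1-q^{k-i}}=(-1)^k(q^n-1)\,w_{(n-k,1^k)}. \]
As $m\ge1$, the coefficient of $x^m$ in $G$ is $G_m=\sum_k\rho_kq^{-km}$. From (\ref{trace}), (\ref{defS}) and Proposition \ref{characters} we conclude
\begin{equation}\label{almost}
\sum_{s=0}^{d-1}S_{\tau^s}(a,q)=\frac{q-1}{1+a}\Tr(\Theta)=q^{\,n+\delta-d}\,\frac{[d]}{[n]}\cdot\frac{G_m}{1+a}.
\end{equation}
Expanding the product which defines $G$ and using Pieri's rule, we also have
\[ G_m=\sum_{k=0}^ma^ke_kh_{m-k}=(1+a)\sum_{k=0}^{m-1}a^ks_{(m-k,1^k)}, \]
where the elementary, complete and Schur symmetric functions are evaluated at $1,q^{-1},\ldots,q^{1-n}$. The Schur function on the right vanishes for $k\ge n$. For $k<n$ the hook content formula (see \cite{Macdonald}, I.3, Example 1) gives
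\[ s_{(m-k,1^k)}(1,q^{-1},\ldots,q^{1-n})=q^{-m(n-1)+k(k+1)/2}\,\frac{[m+n-k-1]!}{[m]\,[k]!\,[m-k-1]!\,[n-k-1]!}. \]
Finally, $n+\delta-d-m(n-1)=-\delta$ by the definition of $\delta$. Substituting into (\ref{almost}) yields
\[ \sum_{s=0}^{d-1}S_{\tau^s}(a,q)=\sum_{k=0}^{\min(m,n)-1}a^k\,q^{-\delta+k(k+1)/2}\,N_{m,n,k}(q), \]
which is Theorem \ref{sum}. \qed

\end{document}
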